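\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}\def\E{{\mathbb E}}\def\P{{\mathbb P}}
\def\a{\alpha}\def\de{\delta}\def\ga{\gamma}\def\ep{\varepsilon}\def\ka{\kappa}
\def\m{{\mathfrak m}}\def\ii{{\rm i}}\def\Re{{\rm Re}\,}
\def\dimh{{\rm dim}_{\rm H}}
\def\cD{{\cal D}}\def\cP{{\cal P}}\def\cN{{\cal N}}\def\cO{{\cal O}}
\def\cF{{\cal F}}\def\cG{{\cal G}}\def\cJ{{\cal J}}

\begin{document}
\title{Wavelet Series and Inverse Images of Harmonizable Fractional
Stable Sheets: Self-Contained Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be an $(N,d)$ harmonizable fractional $\a$-stable sheet. Ayache, Shieh
and Xiao stated a formula for the Hausdorff dimension of $X^{-1}(F)$, valid
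simultaneously for all Borel sets $F$. We give a self-contained proof, in which
a finite-difference identity replaces the theory of local nondeterminism that
they import. Their lower bound relies on a covering count that is incorrect
unless all the Hurst indices are equal, and we supply the missing argument. The
formula is obtained for all $\a\in(0,2]$ and with probability one. We also give
a short proof of their theorem on the convergence of the wavelet series in
H\"older spaces.
\end{abstract}

\noindent{\it AMS Classification numbers}: 60G52; 60G17; 60G60; 28A80.

\section{Introduction}

Given $0<\a\le2$ and $0<H_1\le\dots\le H_N<1$, the harmonizable fractional
stable sheet is the random field
\[
Z^H(t)=\Re\int_{\R^N}\prod_{l=1}^N
\frac{e^{\ii t_l\xi_l}-1}{|\xi_l|^{H_l+1/\a}}\,\widetilde M_\a(d\xi),
\qquad t\in\R^N,
\]
where $\widetilde M_\a$ is a rotationally invariant complex $\a$-stable random
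measure with Lebesgue control measure; see Samorodnitsky and Taqqu (1994). For
$\a=2$ it is a fractional Brownian sheet. We write $X$ for the $\R^d$-valued
field whose coordinates are independent copies of $Z^H$.

Ayache, Shieh and Xiao (2020), cited below as [ASX] with the numbering of the
arXiv version, has two principal results. Theorem 2.7 concerns the wavelet series
of $Z^H$. Theorem 3.9, our main subject, is the uniform dimension formula for
$X^{-1}(F)$ when $\a\in[1,2]$. It addresses a question of Bierm\'e, Lacaux and
Xiao (2009), and its model is the work of Monrad and Pitt (1987).

In Section 2 we derive the wavelet theorem from one pointwise bound on the
truncated kernels. No estimate on the individual random coefficients is needed.
The use of the LePage series to make the field conditionally sub-Gaussian is
classical; see K\^ono and Maejima (1991) and Bierm\'e and Lacaux (2015).

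Section 3 treats the inverse images. The proof in [ASX] imports sectorial local
nondeterminism, a conditioning inequality, and the continuity and moments of
the local times from Wu and Xiao (2007) and Xiao (2011). It also imports a
modulus of continuity from Xiao (2010), and it omits a chaining argument. We
prove everything needed in Sections 3.1 and 3.2, using two observations. First,
finite differences isolate one coefficient of an exponential sum, and they work
in $L^\a$ for every $\a>0$. Second, the sectorial distance is just the distance
to a finite set, so it can be integrated in one step. Section 3.3 then completes
the proof when the $H_l$ are equal.

When they are not equal, the lower bound in [ASX] has a gap. It covers a
Euclidean ball of radius $2^{-n/H_k}$ by at most
$c\prod_{l>k}2^{n/H_l-n/H_k}$ boxes with sides $2^{-n/H_l}$. The number actually
required is of order $\prod_{l<k}2^{n/H_l-n/H_k}$. These orders agree only if
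$H_1=\dots=H_N$. For $N=2$, $k=1$ and $H_1<H_2$, the first one even tends to $0$.
With the correct number, the computation yields a strictly smaller exponent than
the one claimed. We know of no other proof of this lower bound, and we give one
in Section 3.4. That section is the longest part of the paper. It is not a
shortening of anything in [ASX], but an addition that the theorem needs.

Throughout, $|\cdot|$ is the maximum norm of a vector, the Lebesgue measure of a
region, or the cardinality of a finite set. Positive constants $c$ depend only on
fixed parameters, and $c(p)$ may also depend on an integer $p$. The letter $C$
denotes finite random constants that do not depend on the scale or on the points
considered. The standard tools used without proof are the LePage series,
Kolmogorov's criterion, the ergodic theorem, Esseen's inequality, Frostman's
lemma and the mass distribution principle.

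\section{Wavelet series representation of $Z^H$}

Put $\m(d\xi)=\prod_l|\xi_l|^{-1}d\xi$ and $\|g\|^\a=\int|g|^\a d\m$, and define
\[
I(g)=\Re\int g(\xi)\prod_l|\xi_l|^{-1/\a}\widetilde M_\a(d\xi),\qquad
f_t(\xi)=\prod_l(e^{\ii t_l\xi_l}-1)|\xi_l|^{-H_l}.
\]
Then $Z^H(t)=I(f_t)$, and we normalize so that $\E e^{\ii I(g)}=e^{-\|g\|^\a}$.
For $\a<2$, the LePage representation says that, jointly in law,
\begin{equation}\label{lepage}
I(g)=\sum a\,\Re\big(e^{\ii\theta}g(\xi)\big).
\end{equation}
The sum runs over the points $(a,\xi,\theta)$ of a Poisson process on
$(0,\infty)\times\R^N\times[0,2\pi)$ with intensity
$c_\a a^{-1-\a}da\,\m(d\xi)\,d\theta$. We work with this realization.

Let $\cF$ be generated by the pairs $(a,\xi)$, and set $V(w)=\sum a^2w(\xi)$ for
$w\ge0$. For $\a=2$, let $\cF$ be trivial and $V(w)=2\int w\,d\m$. In both cases
\begin{equation}\label{subg}
\P\{|I(g)|>x\mid\cF\}\le2e^{-x^2/(2V(|g|^2))},\qquad
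\P\{V(w)>x\}\le c\,x^{-\a/2}\int w^{\a/2}d\m .
\end{equation}
For $\a<2$, the first bound is Hoeffding's inequality, and the second holds
because $V(w)$ is a positive $\a/2$-stable variable.

Let $\psi$ be a Lemari\'e--Meyer wavelet (Meyer (1992)). It is a real Schwartz
function, $\widehat\psi$ is supported in $\{2\pi/3\le|\xi|\le8\pi/3\}$, and the
functions $2^{-j/2}e^{\ii k2^{-j}\xi}\,\overline{\widehat\psi(2^{-j}\xi)}$ form an
orthonormal basis of $L^2(\R)$. For $0<v<1$, the function
$\psi^v(y)=\int e^{\ii y\xi}\widehat\psi(\xi)|\xi|^{-v-1/\a}d\xi$ is also a real
Schwartz function. Set
\[
w^v_{j,k}(x)=2^{-jv}\{\psi^v(2^jx-k)-\psi^v(-k)\},\qquad
e_{j,k}(\xi)=|2^{-j}\xi|^{1/\a}e^{\ii k2^{-j}\xi}\,\overline{\widehat\psi(2^{-j}\xi)}.
\]
For $M>0$, the partial sums considered in [ASX] are
\[
U_n(t)=I\Big(\prod_lS_n^{H_l}(t_l,\xi_l)\Big),\qquad
S_n^v(x,\xi)=\sum_{|j|\le n,\ |k|\le M2^{n+1}}w^v_{j,k}(x)e_{j,k}(\xi).
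\]

\begin{theorem}
Almost surely, $(U_n)$ converges in $C^\ga([-M,M]^N)$ for every $\ga\in(0,H_1)$.
The limit is a version of $Z^H$.
\end{theorem}

\begin{proof}
Let $\ga<v<1$ and $0<2b\le\min(v-\ga,1-v)$. For $x,y\in[-M,M]$,
\[
\sum_k|w^v_{j,k}(x)-w^v_{j,k}(y)|\le c2^{-jv}\min(1,2^j|x-y|)
\le c2^{-2b|j|}|x-y|^\ga .
\]
If $|j|\le n$, the terms with $|k|>M2^{n+1}$ contribute at most $c2^{-2n}|x-y|$,
because $|2^jz-k|\ge|k|/2$ for $z\in[-M,M]$. So the terms of level $j$ that are
omitted from $S^v_n$ always contribute at most $c2^{-bn-b|j|}|x-y|^\ga$. The
$e_{j,k}$ are uniformly bounded and vanish unless $|\xi|\asymp2^j$, and
$w^v_{j,k}(0)=0$. With $h(\xi)=\min(|\xi|,1/|\xi|)^b$, we get
\[
\|S^v_n(\cdot,\xi)\|_{C^\ga}\le c\,h(\xi),\qquad
\|S^v_n(\cdot,\xi)-S^v_\infty(\cdot,\xi)\|_{C^\ga}\le c2^{-bn}h(\xi).
\]

To identify the full sum $S^v_\infty$, follow [ASX] and expand the $L^2$ function
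$(e^{\ii x\xi}-1)|\xi|^{-v-1/\a}1_{\{|\xi|>r\}}$ in the basis above. On
$\{|\xi|>4r\}$ only basis functions supported in $\{|\xi|>r\}$ contribute, and
the terms are $|\xi|^{-1/\a}w^v_{j,k}(x)e_{j,k}(\xi)$. Letting $r\to0$ gives
$S^v_\infty(x,\xi)=(e^{\ii x\xi}-1)|\xi|^{-v}$.

Choose $b$ to suit every $v=H_l$, and let $W(\xi)=\prod_lh(\xi_l)\in L^\a(\m)$.
As a function of $t$, the kernel of $U_n(t)$ is within $c2^{-bn}W(\xi)$ of
$f_t(\xi)$ in $C^\ga$. Hence $U_n(t)\to Z^H(t)$ in probability. Also,
\eqref{subg} and Kolmogorov's criterion give, for $\ga'<\ga$,
\[
\E\big[\|U_{n+1}-U_n\|_{C^{\ga'}}\mid\cF\big]\le c2^{-bn}V(W^2)^{1/2}.
\]
The right side is almost surely summable, and $\ga<H_1$ was arbitrary.
\end{proof}

\section{Uniform Hausdorff dimension result for the inverse images}

From now on $X$ is continuous and $X^{-1}(F)=\{t\in(0,\infty)^N:X(t)\in F\}$. We
set $Q=\sum_l1/H_l$ and assume that $\eta:=Q-d>0$. For $0\le\ga\le d$, let
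\begin{equation}\label{Phi}
\begin{split}
\Phi(\ga)&=\min_{1\le k\le N}\Big\{\sum_{l\le k}\frac{H_k}{H_l}+N-k-H_k(d-\ga)\Big\}\\
&=\min_{y\ge0}\Big\{(\eta+\ga)y+\sum_l\Big(1-\frac y{H_l}\Big)_+\Big\}.
\end{split}
\end{equation}
To see the equality, note that the last function of $y$ is convex and piecewise
linear, and that its value at $H_k$ is the $k$-th term of the first minimum. Its
slope is $\ga-d$ before $H_1$, and $\sum_{l\le k}1/H_l-(d-\ga)$ between $H_k$ and
$H_{k+1}$. This also shows that the minimum is attained at the index $k$ with
$\sum_{l<k}1/H_l\le d-\ga<\sum_{l\le k}1/H_l$.

\subsection{Preliminary results}

Fix a compact box $T\subset(0,\infty)^N$, and let
$\rho(s,t)=\max_l|s_l-t_l|^{H_l}$. For $r=2^{-j}$, $j\ge0$, the grid $\cD(r)$ is
obtained by cutting the $l$-th side of $T$ into $2^{\lceil j/H_l\rceil}$ equal
parts. Its boxes have $\rho$-diameter $\asymp r$ and volume $\asymp r^Q$.

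For $\lambda>1$, the dilation $\xi_l\mapsto\lambda\xi_l$ preserves $\m$. It shifts
the restrictions of the noise to the shells $\lambda^i\le|\xi_l|<\lambda^{i+1}$,
which are i.i.d.\ after rescaling. Hence \emph{each such dilation acts
ergodically}.

Let $\beta=\min_l\min(H_l,1-H_l)$ and $\omega(y)=\min(|y|,1/|y|)^\beta$, and put
\[
w_r(\xi)=\sum_l\omega(r^{1/H_l}\xi_l)\prod_{l'\ne l}\omega(\xi_{l'}),\qquad0<r\le1.
\]
Changing one coordinate at a time and using $|e^{\ii y}-1|\le\min(2,|y|)$, we get
\begin{equation}\label{env}
|f_s-f_t|\le c\,r\,w_r\qquad\text{if }s,t\in T\text{ and }\rho(s,t)\le cr .
\end{equation}
For $r'\le r$ and each fixed $v>0$, the definition gives
\begin{equation}\label{wprop}
\sum_{j\ge0}w_{2^{-j}}\le c,\qquad w_rw_{r'}\le c(r'/r)^\beta,\qquad
\int w_r^v\,d\m\le c .
\end{equation}
The middle bound comes from $\omega(y)\omega(\lambda y)\le\lambda^{-\beta}$.

\begin{lemma}\label{holder}
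Almost surely, for every $\ep>0$, $|X(s)-X(t)|\le C\rho(s,t)^{1-\ep}$ on $T$.
\end{lemma}

\begin{proof}
By \eqref{subg} and Borel--Cantelli, $V(w_{2^{-j}})\le C2^{\ep j}$. Since
$w_r^2\le cw_r$, \eqref{env} gives $V(|f_s-f_t|^2)\le C\rho(s,t)^{2-\ep}$ with $C$
measurable for $\cF$. Apply Kolmogorov's criterion for the metric $\rho$,
conditionally on $\cF$.
\end{proof}

The next lemma uses the old device of annihilating unwanted frequencies, as in
Prony's method or Haraux (1989).

\begin{lemma}\label{expsum}
Let $P(y)=\sum_{k=0}^pb_ke^{\ii\tau_ky}$, with real $\tau_k$ such that
$|\tau_k-\tau_0|\ge\de>0$ for $k\ge1$. There are $2^p$ numbers $h\in[0,p\pi/\de]$
such that $|b_0|\le\max_h|P(y+h)|$ for all $y$.
\end{lemma}

\begin{proof}
Let $h_k=\pi/|\tau_k-\tau_0|$. The operator
$P\mapsto\frac12\{P-e^{-\ii\tau_kh_k}P(\cdot+h_k)\}$ kills $e^{\ii\tau_ky}$ and
fixes $e^{\ii\tau_0y}$. The product of these $p$ operators maps $P$ to
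$b_0e^{\ii\tau_0y}$. It is an average of $2^p$ translations with unimodular
coefficients.
\end{proof}

For $t^0\in T\cup\{0\}$, $t^1,\dots,t^p\in T$ and $u\in\R^p$, put
\[
g_u=\sum_{k=1}^pu_k(f_{t^k}-f_{t^0}),\qquad
\Delta_k=\max_l\min_{0\le k'<k}|t^k_l-t^{k'}_l|^{H_l}.
\]
Thus \emph{$\Delta_k$ is the $\rho$-distance from $t^k$ to the set
$\prod_l\{t_l^0,\dots,t_l^{k-1}\}$, which has at most $p^N$ points}.

Let $B=[\xi_*,2\xi_*]^{N-1}$, where $1/\xi_*$ is the largest coordinate occurring
in $T$. For $t\in T$, the factors of $f_t(\xi)$ other than the $l$-th have modulus
$\asymp1$ when $\xi'=(\xi_{l'})_{l'\ne l}$ lies in $B$.

\begin{lemma}\label{lnd}
We have $\|g_u\|\ge c(p)|u_p|\Delta_p$. For each fixed $v\ge0$,
\[
\int_{\R^p}(1+\|g_u\|)^ve^{-\|g_u\|^\a}du\le c(p)\prod_{k=1}^p\Delta_k^{-1}.
\]
\end{lemma}

\begin{proof}
Let $l$ attain the maximum in $\Delta_p$, and let $\de=\Delta_p^{1/H_l}$, which we
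may assume positive. Fix $\xi'\in B$. As a function of $y=\xi_l>0$,
$P=y^{H_l}g_u$ is an exponential sum with frequencies $0,t^0_l,\dots,t^p_l$. The
coefficient at $t_l^p$ has modulus at least $c|u_p|$, and the other frequencies
are at distance at least $c\de$ from $t^p_l$. Apply Lemma \ref{expsum} and average
over $y\in[1/\de,2/\de]$:
\[
|u_p|^\a\le c(p)\,\de\int_{1/\de}^{c(p)/\de}|P|^\a dy
\le c(p)\,\de^{-\a H_l}\int_0^\infty|g_u|^\a\frac{dy}y .
\]
Integration over $\xi'\in B$ gives the first claim.

Let $\Omega_p=\{u\in\R^p:\|g_u\|\le1\}$. On this set $|u_p|\le c(p)/\Delta_p$. By
the quasi-triangle inequality, each section $\{u_p={\rm const}\}$ lies in a
translate of $c\,\Omega_{p-1}$. By induction $|\Omega_p|\le c(p)\prod\Delta_k^{-1}$.
By homogeneity, the integral is a constant multiple of $|\Omega_p|$.
\end{proof}

\subsection{Local times}

The local time $L(\cdot,D)$ is the density of the image under $X$ of Lebesgue
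measure on $D$. We construct it by the moment method; see Geman and Horowitz
(1980).

\begin{proposition}\label{lt}
Almost surely, $L(\cdot,D)$ exists and is continuous for every grid box $D$,
including $T$. Moreover $\E L(0,T)>0$, and almost surely, for every $\ep>0$,
\begin{equation}\label{ltb}
\sup_xL(x,D)\le Cr^{\eta-\ep}\qquad\text{for all $r$ and all }D\in\cD(r).
\end{equation}
\end{proposition}

\begin{proof}
For $0<h\le1$, a Gaussian smoothing of the occupation measure is
\[
L_h(x)=(2\pi)^{-d}\int_D\int_{\R^d}
e^{\ii\langle u,X(t)-x\rangle-h^2\langle u,u\rangle}du\,dt .
\]
Take $0<v<\eta/(3Q)$ and an even $p>(d+1)/v$. Expanding the $p$-th powers shows
that $\E L_h(x)^p$ and $\E|L_h(x)-L_{h'}(x')|^p/|(x,h)-(x',h')|^{vp}$ are at most
$c(p)J$, where
\[
J=\int_{D^p}\int_{\R^{pd}}\prod_{k=1}^p(1+|u^k|)^v
\prod_{i=1}^de^{-\|g_{u_i}\|^\a}du\,dt .
\]
Here $t^0=0$ and $u_i=(u_i^1,\dots,u_i^p)$.

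Let $e_k=\min_{k'\ne k}|t_1^k-t_1^{k'}|$. Lemma \ref{lnd}, with $t^k$ listed last,
gives $|u^k_i|\le c(p)\|g_{u_i}\|/e_k$. The second part of that lemma and
H\"older's inequality now give
\[
J\le c(p)\int_{D^p}\prod_k\Delta_k^{-d}e_k^{-v}
\le c(p)\Big(\int_{D^p}\prod_k\Delta_k^{-\frac d{1-3v}}\Big)^{1-3v}
\Big(\int_{T^p}\prod_ke_k^{-1/3}\Big)^{3v}.
\]
The last integral is finite, since each gap between the ordered first coordinates
occurs at most twice among the $e_k$. For $\theta<Q$ and any $s$ we have
$\int_D\rho(t,s)^{-\theta}dt\le cr^{Q-\theta}$. As $\Delta_k$ is a distance to at
most $p^N$ points, integrating in $t^p,\dots,t^1$ gives
$J\le c(p)r^{p(\eta-3vQ)}$.

By Kolmogorov's criterion in $(x,h)$, $L_h$ converges locally uniformly as
$h\to0$. The limit is a continuous density $L(\cdot,D)$, and for fixed $R$,
\[
\E\sup_{|x|\le R}L(x,D)^p\le c(p)r^{p(\eta-3vQ)}.
\]
There are at most $cr^{-Q}$ boxes, and $X(T)$ is bounded. Taking $v$ small and $p$
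large, Borel--Cantelli gives \eqref{ltb}. Finally, $\E L(0,T)$ is the limit of
$\E L_h(0)$ for $D=T$, and this limit is the integral of a positive function.
\end{proof}

By continuity, $L(x,\cdot)$ is additive on grid boxes for every $x$. It therefore
defines a measure on the nested sequences of grid boxes. We identify such a
sequence with its limit point $t$, and ``the box containing $t$'' means the
corresponding term of the sequence. This disposes of boundaries. Since
$L(x,D)=0$ unless $x\in X(\overline D)$, the measure is carried by $X^{-1}(x)$.

A box of $\cD(r)$ that meets $X^{-1}(B(x,r))$ is mapped into
$B(x,Cr^{1-\ep/d})$, and $L(\cdot,T)$ is bounded. Comparing volumes, we obtain for
all $x$ and $r$
\begin{equation}\label{count}
\big|\{D\in\cD(r):\overline D\cap X^{-1}(B(x,r))\ne\emptyset\}\big|
\le Cr^{-\eta-\ep}.
\end{equation}

\subsection{The inverse image $X^{-1}(F)$}

Let $\cO$ be the union of the open sets $\{x:L(x,T)>0\}$ over all boxes
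$T\subset(0,\infty)^N$ with rational corners.

\begin{theorem}\label{main}
Let $0<\a\le2$ and $Q>d$.
\begin{itemize}
\item[(i)] Almost surely, $\dimh X^{-1}(F)=\Phi(\dimh F)$ for every nonempty Borel
set $F\subseteq\cO$.
\item[(ii)] $\P\{\cO=\R^d\}=1$.
\end{itemize}
\end{theorem}

Theorem 3.9 of [ASX] is this statement for $\a\in[1,2]$, with positive probability
in (ii). The scaling argument below comes from [ASX]. The covering and the
measure $\mu$ are also theirs, following Monrad and Pitt (1987).

\begin{proof}[Proof of (ii)]
The dilation of $\xi_1$ by $2$ multiplies $\cO$ by $2^{\pm H_1}$. So
$R=\sup\{r\ge0:B(0,r)\subseteq\cO\}$, taken with open balls, has the same law as
$2^{H_1}R$. Hence $R\in\{0,\infty\}$ almost surely. Since $R>0$ when $L(0,T)>0$,
the event $\{R=\infty\}$ has positive probability. It is invariant under an
ergodic map, so its probability is $1$.
\end{proof}

\begin{proof}[Proof of the upper bound in (i)]
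Let $\ga>\dimh F$. Cover $F$ by balls with arbitrarily small dyadic radii $r_i$
such that $\sum r_i^\ga\le1$. A box of $\cD(r)$ is covered by
$c\prod_{l>k}r^{1/H_l-1/H_k}$ cubes of side $r^{1/H_k}$. By \eqref{count},
$X^{-1}(F)\cap T$ is then covered by cubes whose sides, raised to the power
\[
H_k(\eta+\ga+\ep)+\sum_{l>k}(1-H_k/H_l),
\]
have sum at most $C\sum r_i^\ga\le C$. Let $\ep\to0$ and $\ga\to\dimh F$, minimize
over $k$, and take a countable union over $T$.
\end{proof}

For the lower bound, let $\ga<\dimh F$, or $\ga=0$ if $\dimh F=0$. By countable
stability and Frostman's lemma, there are a rational box $T$ and a probability
measure $\nu$ on a compact subset of $F\cap\{L(\cdot,T)>0\}$ with
$\nu(B(x,r))\le Cr^\ga$. The measure $\mu=\int L(x,\cdot)\,\nu(dx)$ is finite,
nonzero and carried by $X^{-1}(F)$. Put $\sigma=\eta+\ga$. By \eqref{ltb} and Lemma
\ref{holder}, for every $\de>0$,
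\begin{equation}\label{mu}
\mu(D)\le\sup_xL(x,D)\ \nu(X(\overline D))\le Cr^{\sigma-\de},\qquad D\in\cD(r).
\end{equation}
If the $H_l$ are equal, the sides of $D$ are all $\asymp r^{1/H_1}$ and
$\Phi(\ga)=H_1\sigma$. The mass distribution principle then completes the proof of
Theorem \ref{main}.

\subsection{The lower bound for unequal indices}

In general, \eqref{mu} does not prevent many charged grid boxes from lying in one
cube. We show that level sets in different grid boxes cannot all concentrate on
the same small pattern. Consequently, wherever $\mu$ has piled up many boxes, it
spreads almost uniformly at the next scales. The scale-by-scale accounting is in
the spirit of Hochman and Shmerkin (2012). The union bound over a few nearly
independent points resembles the list-decoding argument of Zyablov and Pinsker
(1981).

Let $\de>0$ be small and let $q$ be a large power of $2$. The constants $c$ and
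$c(p)$ will not depend on $q$. Put $r_j=q^{-j}$ and $\cD_j=\cD(r_j)$, and call $j$ a
\emph{step}. Each box of $\cD_j$ has $\asymp q^Q$ children in $\cD_{j+1}$. Let
$D_j(t)$ be the box containing $t$, and $t_{[j]}$ its lower corner. For a union $A$
of children of a box of $\cD_j$, let
\[
\cN(A)=\max_x\big|\{\text{lower corners $s$ of children in }A:\
|X(s)-x|\le q^\de r_{j+1}\}\big| .
\]
Put $b=\eta/(2Q)$. Step $j$ is \emph{regular} at $t$ if both of the following hold:
\begin{itemize}
\item[(R1)] $|X(t)-X(t_{[j+1]})|\le q^\de r_{j+1}$;
\item[(R2)] $\cN(A)\le q^{\eta+2d\de}(|A|/|D_j(t)|)^b$ for every box
$A\subseteq D_j(t)$ that is a union of children.
\end{itemize}

A \emph{tuple} at step $j$ is a list $s=(s^0,\dots,s^p)$ of lower corners of
children of one box of $\cD_j$. It \emph{collides} if
$|X(s^k)-X(s^0)|\le2q^\de r_{j+1}$ for all $k$. For $u\in\R^p$, attach to it the
kernel $r_j^{-1}\sum_ku_k(f_{s^k}-f_{s^0})$.

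Esseen's inequality states that
$\P\{|Y|\le h\}\le(ch)^k\int_{|u|\le1/h}|\E e^{\ii\langle u,Y\rangle}|du$ for any
random vector $Y\in\R^k$. Consider a family of tuples indexed by $\cJ$, each with
its own vector in $\R^p$, and let $g$ be the sum of their kernels. Then
\begin{equation}\label{esseen}
\P\{\text{all tuples collide}\}\le
\Big((cq^{\de-1})^{p|\cJ|}\int_{|u|\le q}|\E e^{\ii I(g)}|\,du\Big)^d .
\end{equation}

Fix an integer $G\ge4/\beta$. A set of steps is \emph{sparse} if its elements are
at least $G$ apart. Any set of steps has a sparse subset containing at least a
fraction $1/G$ of it.

\begin{lemma}\label{regular}
Let $\de>0$ and let $q$ be large enough. Almost surely, for all large $n$, every
$t\in T$ has at most $\de n$ irregular steps $j<n$.
\end{lemma}

\begin{proof}
We show that each condition fails at most $\de n/2$ times.

\emph{(R1).} By Lemma \ref{holder}, $|X(t)-X(t_{[2n]})|\le r_n$ for large $n$. So it
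suffices to show, for one coordinate $Z^H$, that at most $\de n/(2d)$ of the
variables
\[
Y_j=r_j^{-1}\big(Z^H(t_{[2n]})-Z^H(t_{[j]})\big),\qquad 1\le j\le n,
\]
exceed $q^\de/2$ in modulus.

Call $j$ \emph{calm} if $V(w_{r_j})\le q^\de$. The sequence $V(w_{r_j})$ is a sum of
$N$ stationary ergodic sequences. By \eqref{subg}, the other indices have upper
density at most $cq^{-\a\de/2}<\de/(4d)$.

Fix a set $J$ of calm indices and a choice of signs. Then
$\sum_J\pm Y_j=I(g)$, where $|g|^2\le c(\sum_Jw_{r_j})^2\le c\sum_Jw_{r_j}$ by
\eqref{env} and \eqref{wprop}. Hence $V(|g|^2)\le cq^\de|J|$, and
\[
\P\{I(g)>q^\de|J|/2\mid\cF\}\le2e^{-cq^\de|J|}.
\]
There are at most $cq^{2Qn}3^n$ choices of $t_{[2n]}$, $J$ and the signs. For
$|J|\ge\de n/(4d)$ and large $q$, the union bound is summable in $n$.

\emph{(R2).} For finitely many complex numbers,
\[
\Big|\sum z_j\Big|^\a\ge\sum|z_j|^\a-3\sum_{j<j'}|z_jz_{j'}|^{\a/2}.
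\]
To check this, let $z_1$ have the largest modulus, and square the inequality
$|\sum z_j|^{\a/2}\ge(|z_1|^{\a/2}-\sum_{j>1}|z_j|^{\a/2})_+$.

Take a sparse set $J$ and one tuple at each step $j\in J$, with kernel $g_j$. For
$|u|\le q$ we have $|g_j|\le c(p)qw_{r_j}$. By \eqref{wprop},
$\int|g_jg_{j'}|^{\a/2}d\m\le c(p)q^{\a(1-\beta|j-j'|/4)}$. Therefore
$\|\sum g_j\|^\a\ge\sum(\|g_j\|^\a-c(p))$. By \eqref{esseen} and Lemma \ref{lnd},
\[
\P\{\text{all collide}\}\le
\prod_{j\in J}c(p)\prod_{k=1}^p\big(q^{\de-1}r_j/\Delta_{j,k}\big)^d,
\]
where the $\Delta_{j,k}$ are the distances $\Delta_k$ of the $j$-th tuple. We use
only tuples for which all these distances are positive.

Let $A_j$ be a box as in (R2), of relative volume $\theta_j\ge cq^{-Q}$. Since
$d/(1-b)<Q$, the sum of $(r_j/\Delta_{j,k})^{d/(1-b)}$ over all admissible corners
$s^k$ in the parent box is at most $c(p)q^Q$. By H\"older's inequality, the sum of
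$(r_j/\Delta_{j,k})^d$ over those in $A_j$ is at most $c(p)q^Q\theta_j^b$. So the
expected number of colliding families, with the $j$-th tuple in $A_j$, is at most
\[
\prod_{j\in J}c(p)q^Q(q^{\eta+d\de}\theta_j^b)^p .
\]

If $A_j$ violates (R2), it contains at least $(q^{\eta+2d\de}\theta_j^b/2)^p$
colliding tuples. Indeed, each new point only has to avoid $p^N$ corners, and
$q^\eta\theta_j^b\ge cq^{\eta/2}$ is large. By Markov's inequality, all the $A_j$
violate (R2) with probability at most $(c(p)q^{Q-d\de p})^{|J|}$. There are at most
$cq^{Qn}2^n$ choices of $D_n(t)$ and $J$, and $cq^{2Q}$ choices of each $A_j$. For
$|J|\ge\de n/(2G)$, the union bound is summable if first $p$ and then $q$ are large.
\end{proof}

Fix $0<\ep<1/2$, and set
\[
\zeta=\frac{\ep}{8d(1+1/\a)},\qquad\ka=q^{-\zeta},\qquad\ep'=\frac{b\zeta}2 .
\]
A \emph{pattern} is a sequence $(S_j)_{j<n}$ of unions of boxes of $\cD_{j+1}$ such
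that $S_j$ occupies the same position in every box of $\cD_j$ and
$|S_j|\le q^{-\ep}|T|$. There are at most $2^{cq^Qn}$ patterns. Given a pattern,
step $j$ is \emph{resonant} at $t$ if (R2) holds and
$\cN(S_j\cap D_j(t))>q^{\eta-\ep'}$.

\begin{lemma}\label{pattern}
Let $2d\de<\ep'$ and let $q$ be large enough. There is a constant $K^*$ with the
following property. Almost surely, for all large $n$, all $m<n$ and all patterns,
the points with at least $\de n$ resonant steps in $[m,n)$ lie in at most $K^*$
boxes of $\cD_m$.
\end{lemma}

\begin{proof}
Resonance depends only on $D_j(t)$, so we may consider only lower corners of boxes
of $\cD_n$. Fix a direction $l$. We will choose $p$, $q$, $K$ and $\Lambda$, in this
order. Call $t^1,\dots,t^K$ \emph{dissociated} if
\[
\Big|\sum_iv_it^i_l\Big|\ge\Lambda r_m^{1/H_l}
\qquad\text{for all }v\in\Z^K\text{ with }0<|v|\le\Lambda .
\]
It suffices to exclude $K$ dissociated points that each have $\de n$ resonant steps
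in $[m,n)$. For then a maximal dissociated family of such points has fewer than $K$
members. By maximality, the $l$-th coordinate of every such point lies in one of
$(2\Lambda+1)^K$ intervals of length $2\Lambda r_m^{1/H_l}$. Doing this for each $l$
gives $K^*$.

Call a tuple at step $j$ \emph{separated} if its $l$-th coordinates are at least
$\ka r_j^{1/H_l}$ apart. At a resonant step, (R2) shows that a slab of relative width
$c\ka$ contains at most $cq^{\eta+2d\de-2\ep'}=o(q^{\eta-\ep'})$ of the corners counted
by $\cN$. So $S_j\cap D_j(t)$ contains at least $(q^{\eta-\ep'}/2)^p$ separated
colliding tuples.

Fix dissociated $t^1,\dots,t^K$ and a set $\cJ$ of pairs $(i,j)$, with $m\le j<n$,
whose steps are sparse for each $i$. For each $(i,j)\in\cJ$, fix a separated tuple in
$D_j(t^i)$ and a vector $u_{ij}\in\R^p$ with $|u_{ij}|\le q$. Let $g$ be the sum of
their kernels.

\medskip\noindent\emph{Step 1: the kernel at the frequencies of step $j$.}
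Let $Y=1+p\pi/\ka$, which is less than $q$ for large $q$. Consider the frequencies
with $\xi_l=r_j^{-1/H_l}y$, $y\in[1,Y]$, and $\xi'\in B$. These ranges are disjoint
for different $j$. Let $\phi_t(\xi')$ be the product of the factors of $f_t$ other
than the $l$-th.

In the kernel of the tuple $(i,j')$, replace each $\phi_{s^k}$ by $\phi_{t^i}$. The
error is at most $c(p)q\,r_jr_{j'}^{1/H_N-1}$, which is summable in $j'$. Hence
\[
g(\xi)=\sum_ie^{\ii t^i_l\xi_l}z_i(y,\xi')+o(1)\quad\text{as }j\to\infty,
\qquad z_i=\sum_{j'}z_{ij'},
\]
where
\[
z_{ij'}=\phi_{t^i}(\xi')\,y^{-H_l}q^{j'-j}
\sum_{k=1}^pu_{ij',k}\big(e^{\ii\tau_ky}-e^{\ii\tau_0y}\big),\qquad
\tau_k=(s^k_l-t^i_l)r_j^{-1/H_l}.
\]
Since $|\tau_k|\le cq^{(j-j')/H_l}$, we have
\[
|z_{ij'}|\le c(p)q\,\omega(yq^{(j-j')/H_l})\le c(p)q^{2-\beta|j-j'|}.
\]
The Lipschitz constant of $z_{ij'}$ is bounded in terms of $p$, $q$ and $|j-j'|$. So,
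for fixed $p$ and $q$, all possible $z_i$ form a bounded equicontinuous family on
$[1,Y]\times B$.

Now let $(i,j)\in\cJ$. By sparseness, $|z_i-z_{ij}|\le1$ for large $q$. By Lemma
\ref{expsum}, the exponential sum in $z_{ij}$ has modulus at least $|u_{ij}|$
somewhere in $[1,Y]$. Its derivative is at most $c(p)|u_{ij}|$. Cut $[1,Y]\times B$
into at most $c(p)/\ka$ \emph{cells}, whose $y$-lengths are equal and of the order of
a small constant depending on $p$. Each cell has $\m$-measure at least $c(p)\ka$. On
at least one cell, which we assign to $i$,
\begin{equation}\label{cell}
|z_i|\ge c(p)\ka|u_{ij}|-1 .
\end{equation}

\medskip\noindent\emph{Step 2: factorization over the points $t^i$.}
Suppose first that $\a<2$. To each step and cell attach the \emph{region} of triples
$(a,\xi,\theta)$ with $\xi$ in the cell and $\ka^{2/\a}\le a\le2\ka^{2/\a}$. Let $\cG$ be
generated by the numbers of Poisson points in all these regions, for all $d$
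coordinates. A step is \emph{good} if each of its regions has at least $2p+2$ points,
for every coordinate. Each region has mean count at least $c(p)/\ka$, and the steps are
i.i.d. So for large $q$, the bad steps have density less than $\de/2$.

Given $\cG$, the points in the regions are independent of one another and of the
rest of the process. By \eqref{lepage}, each point contributes a factor
$\E\exp\{\ii a\Re(e^{\ii\theta}g(\xi))\}$ to $\E[e^{\ii I(g)}\mid\cG]$.

Let $\Lambda\to\infty$. By dissociation and the Riemann--Lebesgue lemma, the $K$ phases
$\theta+t_l^i\xi_l$ converge in law, modulo $2\pi$, to independent uniform phases that
are independent of $(a,y,\xi')$. This holds along any sequence of configurations. By the
equicontinuity in Step 1, the factor therefore equals
\[
\E\prod_iJ_0(a|z_i|)+o(1)\qquad\text{uniformly as }\Lambda,j\to\infty .
\]
Here $J_0$ is the Bessel function, and $|J_0(x)|\le\min(1,x^{-1/2})$. By \eqref{cell},
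the main term has modulus at most $\prod c(p)(1+\ka^{1+2/\a}|u_{ij}|)^{-1/2}$, the
product running over the $i$ assigned to the cell. We take $c(p)\ge1$, so this bound is
at least $(1+q)^{-K/2}$. The error $o(1)$ is thus absorbed by doubling $c(p)$, once
$\Lambda$ and $j$ are large in terms of $p$, $q$ and $K$. If no $i$ is assigned to the
cell, we bound the factor by $1$.

Declare the finitely many smaller steps bad as well, and use $2p+2$ points from each
region. Whenever all the steps in $\cJ$ are good, we obtain
\begin{equation}\label{char}
\big|\E[e^{\ii I(g)}\mid\cG]\big|\le
\prod_{(i,j)\in\cJ}c(p)\big(1+\ka^{1+2/\a}|u_{ij}|\big)^{-p-1}.
\end{equation}

For $\a=2$, let $\cG$ be trivial and call all large steps good. The Riemann--Lebesgue
lemma gives $\int|g|^2d\m=\sum_i\int|z_i|^2d\m+o(1)$ on each cell. Then \eqref{char}
follows from \eqref{cell} and $\E e^{\ii I(g)}=e^{-\|g\|^2}$.

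\medskip\noindent\emph{Step 3: the union bound.}
Apply \eqref{esseen} conditionally on $\cG$. By \eqref{char}, if the steps are good, all
the tuples collide with probability at most
\[
\big(c(p)q^{\de-1}\ka^{-1-2/\a}\big)^{dp|\cJ|}.
\]
Each set $S_j\cap D_j(t^i)$ contains at most $c(p)q^{Q+(Q-\ep)p}$ tuples. By Markov's
inequality and the choice of $\zeta$, the probability that all the pairs in $\cJ$ are good
and resonant is at most
\[
\Big(c(p)q^Q\big(q^{-\ep+d\de+\ep'}\ka^{-d(1+2/\a)}\big)^p\Big)^{|\cJ|}
\le\big(c(p)q^{Q-\ep p/2}\big)^{|\cJ|}.
\]

If each $t^i$ has $\de n$ resonant steps and $n$ is large, we can find such a set $\cJ$
with $|\cJ|\ge K\de n/(2G)$. Choose $p$ and then $q$ so that the bound above is at most
$q^{-(Q+3)Kn}$. The number of choices of $m$, the points $t^i$, the set $\cJ$ and the
pattern is at most $n(cq^{Qn}2^n)^K2^{cq^Qn}$. For large $K$, the union bound is summable
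in $n$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Given $\ep$, take $\de$ small in terms of $\ep$ and $\ep'$, and then $q$ large. The
estimates above hold on a single event of probability one, for all rational $T$ and a
sequence $\ep\to0$. The rest of the argument is deterministic, so it applies to every $F$.

Fix a large $n$. For $j\le n$, let $\cP_j$ be the partition of $T$ whose $l$-th side is cut
as in $\cD_j$ or into $q^n$ equal parts, whichever is coarser. Let $P_j(t)$ be its box
containing $t$. Then
\[
|P_j(t)|\asymp q^{-\sum_l\min(n,\,j/H_l)},
\]
and all the sides of $P_n(t)$ are $\asymp q^{-n}$. Put
$\varphi_j(t)=\mu(P_j(t))/|P_j(t)|$. We always have $\varphi_{j+1}\le q^{Q+1}\varphi_j$.
Call step $j$ \emph{heavy} at $t$ if $\varphi_{j+1}(t)>q^\ep\varphi_j(t)$.

The heavy part of a box $P\in\cP_j$ has relative volume at most $q^{-\ep}$. In each
direction, either $P$ has the same side as the boxes of $\cD_j$, or $P$ is not subdivided
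any further. So its heavy part occupies the same position in all the boxes of $\cD_j$
inside $P$. Thus, for each $m'$, the ancestors of a box of $\cP_{m'}$ determine a pattern,
with $S_j$ empty for $j\ge m'$. For $t$ in that box and $j<m'$, the set $S_j\cap D_j(t)$ is
the heavy part of $D_j(t)$.

Cut $[0,n)$ into \emph{windows} $[m,m')$ of length between $\ep n$ and $2\ep n$. A window is
\emph{heavy} at $t$ if it contains at least $\ep^2n$ heavy steps. We claim that, outside a
set of $\mu$-measure at most $Cq^{-\de n}$, every heavy window satisfies
\begin{equation}\label{claim}
\mu(P_{m'}(t))\le q^{-\sigma m+2\de n}.
\end{equation}
Fix a window, and define resonance at $t$ by the pattern of $P_{m'}(t)$.

First consider the points with at least $\de n$ resonant steps in the window. By Lemma
\ref{pattern} and \eqref{mu}, their measure in any $P\in\cP_{m'}$ is at most
$Cq^{-\sigma m+\de n}$. If $P$ violates \eqref{claim}, this is at most $Cq^{-\de n}\mu(P)$.
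We sum over these $P$.

Next let $E$ be the set of the remaining points at which the window is heavy. Fix $x$, and
let $t\in E\cap X^{-1}(x)$. Give each step of the window one of three labels: irregular;
regular, heavy and nonresonant; or any other regular step. Given $D_j(t)$ and the label,
the number of possibilities for $D_{j+1}(t)$ is at most
\[
q^{Q+1},\qquad q^{\eta-\ep'},\qquad q^{\eta+2d\de},
\]
respectively. Indeed, at a regular step (R1) shows that $t_{[j+1]}$ is among the corners
counted by $\cN$ at the level $x$. By Lemma \ref{regular}, the first label occurs at most
$\de n$ times, and the second at least $(\ep^2-2\de)n$ times.

There are at most $3^n\le q^{\de n}$ label sequences. By \eqref{count}, there are at most
$Cq^{\eta m+\de n}$ possibilities for $D_m(t)$. Hence $E\cap X^{-1}(x)$ meets at most
$Cq^{\eta m'-\ep'\ep^2n+c\de n}$ boxes of $\cD_{m'}$. By \eqref{ltb},
\[
L(x,E)\le Cq^{-\ep'\ep^2n+c\de n}\le Cq^{-\de n}
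\]
if $\de$ is small. Integrating against $\nu$ proves the claim.

By Borel--Cantelli, for $\mu$-almost every $t$ and all large $n$, \eqref{claim} holds for
every heavy window. Let $[m,m')$ be the last heavy window. If there is none, take $m=m'=0$,
for which \eqref{claim} is trivial. At most $\ep n$ of the steps from $m'$ on are heavy, so
$\varphi_n(t)\le q^{(Q+2)\ep n}\varphi_{m'}(t)$. Using $m'-m\le2\ep n$, and then \eqref{Phi}
with $y=m'/n$, we get
\[
\mu(P_n(t))\le Cq^{-\sigma m'-\sum_l(n-m'/H_l)_++c\ep n}\le Cq^{-n(\Phi(\ga)-c\ep)},
\]
where $c$ does not depend on $\ep$. The mass distribution principle gives
$\dimh X^{-1}(F)\ge\Phi(\ga)-c\ep$. Let $\ep\to0$ and $\ga\to\dimh F$.
\end{proof}

We close with some remarks.
\begin{itemize}
\item Theorem \ref{main} settles two questions listed at the end of [ASX]: the case $\a<1$,
and the conjecture that $\cO=\R^d$ almost surely.
\item Local nondeterminism for stable fields goes back to Nolan (1989). Ayache and Xiao
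(2016) obtained it for harmonizable fields with stationary increments and all $\a<2$. The
constant in Lemma \ref{lnd} depends on $p$. This is harmless here, but it does not give the
uniform constant asked for in Remark 3.2 of [ASX].
\item The uniform packing dimension of $X^{-1}(F)$, also raised in [ASX], is not addressed
here.
\end{itemize}

\end{document}
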